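\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On cohomological dimension of products of homomorphisms]
{On cohomological dimension of products of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi:G\to H$ be a homomorphism of finite cohomological dimension, where $G$ is of type $FP_\infty$. We define dimensions $\cd_{p,s}(\phi)$ which are additive under products and interpolate between the dimensions of $\phi$ over $\Q$ and over $\F_p$. For their maximum $\delta$ we prove that the Cartesian powers of $\phi$ satisfy
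$$r\delta\le\cd(\phi^r)\le(r+1)\delta+1,$$
and that both bounds are sharp. For nontrivial homomorphisms between geometrically finite groups, the values of $\delta$ are exactly the rational numbers $\ge1$, and the values of the pair $(\cd(\phi),\cd(\phi\times\phi))$ are exactly the pairs of integers $(n,m)$ with $n<m\le 2n$. In particular, the formula $\cd(\phi\times\phi)=2\cd(\phi)$ stated by De Saha and Dranishnikov does not hold in general.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is called geometrically finite if it has a finite classifying complex. Dranishnikov showed that the cohomological dimension of such groups is not additive under products~\cite{Dr1}, but that it always satisfies $\cd(G\times G)=2\cd(G)$~\cite{Dr2}. The reason for the latter is that $\cd(G)$ coincides with the dimension $\cd_{\mathbf k}(G)$ over a suitable field $\mathbf k$.

Grant~\cite{Gr} defined the cohomological dimension $\cd(\phi)$ of a homomorphism $\phi:G\to H$ as the supremum of those $n$ for which $\phi^*:H^n(H,M)\to H^n(G,M)$ is nonzero for some $H$-module $M$. After the first results in~\cite{Sc} and~\cite{DK}, a systematic study was made by De Saha and Dranishnikov~\cite{DD}. For homomorphisms between geometrically finite groups they proved that $\cd(\phi)$ equals the homological dimension $\hd(\phi)$, that $\cd$ is subadditive under products, and that $\cd_{\mathbf k}$ is additive for every field $\mathbf k$. They also stated that $\cd(\phi)=\cd_{\mathbf k}(\phi)$ for some field $\mathbf k$, and deduced that $\cd(\phi\times\phi)=2\cd(\phi)$ \cite[Theorems 5.3 and 1.2]{DD}. (We refer to the arXiv text of~\cite{DD} throughout.) Later papers treat small values of $\cd(\phi)$~\cite{Ku1} and homomorphisms of Lie algebras~\cite{Ku2}. As far as we know, the question of products has not been taken up again.

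It turns out that the last two statements are false. The one-relator group $\langle x,y,z\mid [x,y]^2z^4\rangle$ is geometrically finite, and its epimorphism $\phi$ onto $\Z^2$ that kills $z$ has $\cd(\phi)=2$ and $\cd(\phi\times\phi)=3$. We check this in Example~\ref{onerel}, which can be read independently of Sections 3--5.

The purpose of this paper is to find the law that does govern the dimension of products. Call $\phi:G\to H$ \emph{admissible} if $G$ is of type $FP_\infty$ and $\cd(\phi)<\infty$. Every homomorphism from a geometrically finite group to an arbitrary group is admissible. For a prime $p$ and a real number $s\ge0$ we define a real number $\cd_{p,s}(\phi)$, which equals $\cd_\Q(\phi)$ for $s=0$ and $\cd_{\F_p}(\phi)$ for large $s$. All these \emph{weighted dimensions} are additive under products, and the intermediate ones see more than fields do. We put
$$\delta(\phi)=\max_{p,s}\cd_{p,s}(\phi),$$
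and we write $\phi^r:G^r\to H^r$ for the $r$-th Cartesian power of $\phi$.

\begin{thm}\label{A}
For any admissible homomorphisms $\phi_1,\dots,\phi_r$,
\begin{align*}
\sup_{p,s}\sum_{i=1}^r\cd_{p,s}(\phi_i)&\le\cd(\phi_1\times\dots\times\phi_r)\\
&\le\sup_{p,s}\Big(\sum_{i=1}^r\cd_{p,s}(\phi_i)+\max_i\cd_{p,s}(\phi_i)\Big)+1.
\end{align*}
In particular, for every admissible $\phi$ and every $r\ge1$,
$$r\,\delta(\phi)\le\cd(\phi^r)\le(r+1)\,\delta(\phi)+1.$$
\end{thm}

Thus the weighted dimensions of the factors determine the dimension of a product up to an error that does not grow with the number of factors. It follows that $\cd(\phi^r)/r$ converges to $\delta(\phi)$, and the case $r=1$ shows that this limit is at least $(\cd(\phi)-1)/2$. Both bounds are attained.

\begin{thm}\label{B}
Each of the following is realized by an epimorphism $\phi$ of a geometrically finite group onto a free abelian group.

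(1) Given a rational number $\alpha\ge1$: $\delta(\phi)=\alpha$ and $\cd(\phi^r)=\lceil r\alpha\rceil$ for all $r\ge1$.

(2) Given integers $d,R\ge1$: $\cd(\phi^r)=\lfloor(r+1)\delta(\phi)+1\rfloor=(r+1)d+1$ for all $1\le r\le R$.
\end{thm}

We also show that $\delta(\phi)$ is rational whenever $G$ is geometrically finite. For squares we find all the possibilities.

\begin{thm}\label{C}
There is a nontrivial homomorphism $\phi$ between geometrically finite groups with $\cd(\phi)=n$ and $\cd(\phi\times\phi)=m$ if and only if $n<m\le 2n$. Moreover, for every $n\ge 1$ there is one with $\cd(\phi)=n$, $\cd(\phi\times\phi)=n+1$, and $\cd_{\mathbf k}(\phi)=1$ for all fields $\mathbf k$.
\end{thm}

The equality $\hd(\phi)=\cd(\phi)$ of~\cite{DD} extends to all domains of type $FP_\infty$ (Proposition~\ref{hd}). Hence the three theorems hold for the homological dimension as well.

Our starting point is the description of $\cd(\phi)$ by chain maps in \cite[Theorem 3.3]{DD}, which exhibits $\cd(\phi)$ as a filtration level in a complex of abelian groups. Integral filtration levels have been compared with those over fields in Khovanov homology~\cite{Sch} and in Floer theory~\cite{KS}. The definition of $\cd_{p,s}$ is modeled on the $\Upsilon$-invariant of Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS}, with divisibility by $p$ as the second filtration. The form of Theorem~\ref{A} was suggested by the theorems of Rees~\cite{Re} and Brian\c con--Skoda~\cite{BS} on powers of ideals, although we use neither. The examples come from a realization theorem for chain complexes, which combines the Kan--Thurston theorem with the classical approximation of a simplicial group ring by symmetric powers (cf.~\cite{DP},~\cite{Qu}).

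\section{Preliminaries}

\subsection{Augmented complexes}
An \emph{augmented $H$-complex} is a nonnegative chain complex $K$ of free $\Z H$-modules with an $H$-homomorphism $\eps:K_0\to\Z$ such that $\eps\partial=0$. A \emph{morphism} is an equivariant chain map commuting with the augmentations. We use the same word for maps $K\to K'\otimes\Lambda$, where $\Lambda$ is a commutative ring with unit and the augmentations are compared in $\Lambda$.

Given $\phi:G\to H$, choose free resolutions $C$ and $P$ of $\Z$ over $\Z G$ and $\Z H$ respectively, and put
$$K(\phi)=\Z H\otimes_{\Z G}C.$$
If $G$ is of type $FP_\infty$, we always take the modules $C_i$ finitely generated. Any two morphisms from an augmented $H$-complex to $P\otimes\Lambda$ are chain homotopic~\cite[I.7]{Bro}, and any morphism $K(\phi)\to P\otimes\Lambda$ induces $\phi^*$ and $\phi_*$ with coefficients in $\Lambda H$-modules. For a product of homomorphisms we use the tensor products of the resolutions, so that $K(\phi\times\psi)=K(\phi)\otimes K(\psi)$.

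For an equivariant map $u$ of degree $k$ between chain complexes we write $du=\partial u-(-1)^ku\partial$. If $u$ takes values in $P\otimes\Lambda$, then $u_j$ denotes its component with \emph{target} $P_j\otimes\Lambda$. The \emph{level} of $u$ is
$$\ell(u)=\sup\{j\mid u_j\ne0\},$$
and $u$ is \emph{bounded} if $\ell(u)<\infty$.

\subsection{Dimensions of a homomorphism}
The dimension $\cd_\Lambda(\phi)$ is defined like $\cd(\phi)$, but with $\Lambda H$-modules as coefficients. The dimension $\hd(\phi)$ is defined with $\phi_*$ in place of $\phi^*$. The next lemma is essentially \cite[Theorem 3.3]{DD}.

\begin{lem}\label{level}
For $n\ge 0$, we have $\cd_\Lambda(\phi)\le n$ if and only if there is a morphism $K(\phi)\to P\otimes\Lambda$ of level at most $n$.
\end{lem}

\begin{proof}
Sufficiency is clear. Suppose that $\cd_\Lambda(\phi)\le n$. Let $g:K(\phi)\to P\otimes\Lambda$ be any morphism and let $Z\subset P_n\otimes\Lambda$ be the module of boundaries. The cocycle $\partial:P_{n+1}\to Z$ pulls back to $g_n\partial$. Hence $g_n\partial=u\partial$ for some $u:K(\phi)_n\to Z$. Replace $g_n$ by $g_n-u$, and $g_j$ by $0$ for $j>n$.
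\end{proof}

As in~\cite{DD}, it follows that $\hd(\phi)\le\cd(\phi)$ and $\cd(\phi\times\psi)\le\cd(\phi)+\cd(\psi)$. The usual duality argument gives the reverse of the first inequality.

\begin{prop}\label{hd}
If $G$ is of type $FP_\infty$, then $\hd(\phi)=\cd(\phi)$ for every $\phi:G\to H$.
\end{prop}

\begin{proof}
Write $M^\vee=\Hom(M,\Q/\Z)$. The modules $C_i$ are finitely generated and free, so $M^\vee\otimes_GC\cong\Hom_G(C,M)^\vee$, and hence $H_n(G,M^\vee)\cong H^n(G,M)^\vee$. If $\alpha\in H^n(H,M)$ and $\phi^*\alpha\ne0$, there is therefore $z\in H_n(G,M^\vee)$ with $\langle\phi_*z,\alpha\rangle=\langle z,\phi^*\alpha\rangle\ne0$. Thus $\hd(\phi)\ge n$.
\end{proof}

\begin{lem}\label{plusone}
If the image of $\phi:G\to H$ contains an element of infinite order, then $\cd(\psi\times\phi)\ge\cd(\psi)+1$ for every $\psi:G'\to H'$.
\end{lem}

\begin{proof}
Choose a subgroup $\Z\subset G$ on which $\phi$ is injective. Let $\alpha\in H^n(H',M)$ satisfy $\psi^*\alpha\ne0$. The cross product of $\alpha$ with a generator of $H^1(\Z,\Z)$ is a class in $H^{n+1}(H'\times\Z,M)$ with nonzero pull-back to $G'\times\Z$. By Shapiro's lemma it is obtained from a class $\beta\in H^{n+1}(H'\times H,\Coind M)$ by restricting and then applying the coefficient homomorphism $\Coind M\to M$. So $\beta$ has nonzero pull-back to $G'\times\Z$, and hence to $G'\times G$.
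\end{proof}

\subsection{The Kan--Thurston theorem}
We need the version of the theorem of~\cite{KT} for finite complexes.

\begin{thm}[\cite{BDH},~\cite{Ma}]
For every finite connected simplicial complex $X$ there are a finite aspherical complex $T$ and a map $T\to X$ which is surjective on fundamental groups and induces an isomorphism in homology for every local coefficient system on $X$.
\end{thm}

\begin{cor}\label{KT}
Let $\widehat X\to X$ be a connected regular covering of a finite CW complex, with deck group $H$. Then there are a geometrically finite group $G$, an epimorphism $\phi:G\to H$, and morphisms in both directions between $K(\phi)$ and $C_*(\widehat X)$.
\end{cor}

\begin{proof}
Apply the theorem to a finite simplicial complex homotopy equivalent to $X$, and let $\phi$ be the composition $\pi_1(T)\to\pi_1(X)\to H$. With coefficients $\Z H$ we obtain a quasi-isomorphism $K(\phi)\to C_*(\widehat X)$ of nonnegative free complexes. It is a chain homotopy equivalence.
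\end{proof}

\section{Weighted dimensions of group homomorphisms}

In this section $\phi:G\to H$ is admissible and $K=K(\phi)$.

Let $\nu_p$ be the $p$-adic valuation on $\Q$. For a homomorphism $v$ with values in $P_j\otimes\Q$, let $\nu_p(v)$ be the supremum of the integers $k$ such that the image of $v$ lies in $p^kP_j\otimes\Z_{(p)}$. We call $v$ \emph{$p$-integral} if $\nu_p(v)\ge0$. For $s\ge0$, the \emph{weight} of a bounded homogeneous equivariant map $u:K\to P\otimes\Q$ is
$$w_{p,s}(u)=\max\{\,j-s\,\nu_p(u_j)\mid u_j\ne0\,\},\qquad w_{p,s}(0)=-\infty.$$
The numbers $\nu_p(u_j)$ in this formula are finite, since the modules $K_i$ are finitely generated. The following properties of $w=w_{p,s}$ are immediate.

\begin{itemize}
\item[(W1)] $w(u+u')\le\max\{w(u),w(u')\}$, and $w(au)=w(u)-s\nu_p(a)$ for $0\ne a\in\Q$.
\item[(W2)] $w(u\otimes u')\le w(u)+w(u')$.
\item[(W3)] Precomposition with an integral homogeneous map does not increase $w$. Postcomposition with an integral map of degree $k$ increases $w$ by at most $k$.
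\item[(W4)] $w_{p,s}(u)$ is continuous in $s$, and $w_{p,0}(u)=\ell(u)$.
\item[(W5)] If $w_{p,s}(u)<j+s$, then $u_j$ is $p$-integral.
\end{itemize}

A morphism $f$ has $\nu_p(f_0)\le0$, because $\eps f_0=\eps$. So the weight of a bounded morphism is nonnegative.

\begin{defn}
The \emph{weighted dimensions} of $\phi$ are the numbers
$$\cd_{p,s}(\phi)=\inf\{\,w_{p,s}(f)\mid f:K\to P\otimes\Q\ \text{is a bounded morphism}\,\}.$$
We put $\delta(\phi)=\sup_{p,s}\cd_{p,s}(\phi)$.
\end{defn}

By (W3) these numbers do not depend on the resolutions. For the same reason $K$ may be replaced by any augmented complex of finitely generated modules that admits morphisms to and from $K$. Lemma~\ref{level} gives
\begin{equation}\label{below}
0\le\cd_{p,s}(\phi)\le\cd(\phi).
\end{equation}

The next lemma is the source of the error term in Theorem~\ref{A}. It relies on the diagonal of $G$.

\begin{lem}\label{homotopy}
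For any bounded morphisms $f,g:K\to P\otimes\Q$ there is a bounded map $h$ of degree one such that $dh=f-g$ and
$$w_{p,s}(h)\le w_{p,s}(f)+w_{p,s}(g)+1\quad\text{for all }p,s.$$
Likewise, bounded morphisms $f,g:K\to P\otimes\F_p$ are joined by a homotopy of level at most $\ell(f)+\ell(g)+1$.
\end{lem}

\begin{proof}
Let $H$ act diagonally on $K\otimes K$ and $P\otimes P$. A diagonal approximation $C\to C\otimes C$ induces a morphism $\Delta:K\to K\otimes K$. Any morphism $C\to C$ is homotopic to the identity, so there are maps $k',k'':K\to K$ of degree one with
$$dk'=(1\otimes\eps)\Delta-1,\qquad dk''=(\eps\otimes1)\Delta-1.$$
There is also an equivariant map $J:P\otimes P\to P$ of degree one with $dJ=1\otimes\eps-\eps\otimes1$. Put
$$h=J(f\otimes g)\Delta-fk'+gk''.$$
Since $\eps f=\eps g=\eps$, the first summand has differential $f(1\otimes\eps)\Delta-g(\eps\otimes1)\Delta$. Hence $dh=f-g$. The three summands have weights at most $w_{p,s}(f)+w_{p,s}(g)+1$, $w_{p,s}(f)$ and $w_{p,s}(g)$, and the last two numbers are nonnegative. This proves the estimate. The same formula for $h$ works over $\F_p$.
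\end{proof}

\begin{prop}\label{basic}
Let $n=\cd(\phi)$.

(1) $\cd_{p,0}(\phi)=\cd_\Q(\phi)$, and $\cd_{p,s}(\phi)=\cd_{\F_p}(\phi)$ for $s\ge2n+1$.

(2) $\delta(\phi)=\cd_{p,s}(\phi)$ for some $p$ and $s$.

(3) If $G$ is geometrically finite, then $\delta(\phi)$ is rational.
\end{prop}

\begin{proof}
(1) The first equality is Lemma~\ref{level}. Let $s\ge2n+1$ and $c=\cd_{\F_p}(\phi)\le n$. In the definition of $\cd_{p,s}(\phi)$ it suffices to use morphisms $f$ with $w_{p,s}(f)\le n$. Such an $f$ is $p$-integral by (W5), and $f_j$ vanishes modulo $p$ for $j>w_{p,s}(f)$. Hence $c\le\cd_{p,s}(\phi)$.

Conversely, take morphisms $g:K\to P$ of level $n$ and $\bar f:K\to P\otimes\F_p$ of level $c$. By Lemma~\ref{homotopy} and the freeness of $K$, there is $h:K\to P$ of level at most $2n+1$ such that $g-dh$ reduces to $\bar f$ modulo $p$. Then $w_{p,s}(g-dh)\le\max\{c,2n+1-s\}=c$.

(2) A rational morphism of level $\cd_\Q(\phi)$ is $p$-integral for all but finitely many primes $p$. For these $p$ we have $\cd_{p,s}(\phi)\le\cd_{p,0}(\phi)=\cd_\Q(\phi)$ for all $s$. For each remaining prime, the function $s\mapsto\cd_{p,s}(\phi)$ is upper semicontinuous by (W4) and eventually constant by (1). So it has a maximum.

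(3) We may assume that $K_i=0$ for $i>N$. Let $\delta(\phi)=\cd_{p,s_0}(\phi)$. If $s_0=0$, this is an integer. Otherwise choose rational numbers $0<a<s_0<b$. To compute $\cd_{p,s}(\phi)$ for $s\in[a,b]$ it suffices to use morphisms $f$ with $\nu_p(f_j)\ge-N/a$ for all $j$, since all others have weight greater than $N$. A component with $\nu_p(f_j)>N/a$ contributes a negative number to the maximum defining $w_{p,s}(f)$, and so can be ignored. Hence only finitely many functions $s\mapsto w_{p,s}(f)$ on $[a,b]$ are involved. Each is a maximum of finitely many affine functions with integer coefficients. The largest value of their minimum on $[a,b]$ is therefore rational.
\end{proof}

Now we prove additivity. Let $D=D(\phi)$ be the chain complex of bounded equivariant maps $K\to P\otimes\Q$, with differential $d$. Thus
$$D_k=\bigoplus_j\Hom_H(K_{j-k},P_j)\otimes\Q.$$
Choose a basis in each of the free abelian groups $\Hom_H(K_i,P_j)$. Together they form a basis of $D$, and for a homogeneous element $u=\sum_e u^ee$ we have
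$$w_{p,s}(u)=\max\{\,\ell(e)-s\nu_p(u^e)\mid u^e\ne0\,\}.$$
The following is a form of the non-archimedean Hahn--Banach theorem.

\begin{lem}\label{functional}
Fix $p$ and $s$. Let $f\in D_0$ be a morphism and let $B\subset dD_1$ be a finite-dimensional subspace. Then there is a linear map $\lambda:D_0\to\Q$ such that $\lambda(f)=1$, $\lambda(B)=0$, and
$$\ell(e)+s\nu_p(\lambda(e))\ge\cd_{p,s}(\phi)$$
for every basis element $e\in D_0$ with $\lambda(e)\ne0$.
\end{lem}

\begin{proof}
Write $w=w_{p,s}$. By induction on $\dim B$ we construct a linear map $\pi:D_0\to D_0$ such that $\pi(B)=0$, and such that $u-\pi(u)\in B$ and $w(\pi(u))\le w(u)$ for all $u$. For $B=0$ take the identity. Otherwise take $0\ne b\in B$ and a basis element $e$ with $b^e\ne0$ and $w(b)=\ell(e)-s\nu_p(b^e)$. The map $\pi_1(u)=u-(u^e/b^e)b$ does not increase the weight, by (W1). The space $\pi_1(B)$ is a proper subspace of $B$. If $\pi_2$ is the map constructed for $\pi_1(B)$, then $\pi=\pi_2\pi_1$ has the required properties.

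The element $y=\pi(f)$ differs from $f$ by a boundary. So it is a morphism, and $w(y)\ge\cd_{p,s}(\phi)$. Choose a basis element $e_0$ with $y^{e_0}\ne0$ and $w(y)=\ell(e_0)-s\nu_p(y^{e_0})$, and put $\lambda(u)=\pi(u)^{e_0}/y^{e_0}$. Then $\lambda(f)=1$ and $\lambda(B)=0$. If $\lambda(e)\ne0$, then
$$\ell(e)=w(e)\ge w(\pi(e))\ge\ell(e_0)-s\nu_p(\pi(e)^{e_0})=w(y)-s\nu_p(\lambda(e)),$$
as required.
\end{proof}

\begin{thm}\label{additive}
For admissible $\phi$ and $\phi'$, and for all $p$ and $s$,
$$\cd_{p,s}(\phi\times\phi')=\cd_{p,s}(\phi)+\cd_{p,s}(\phi').$$
\end{thm}

\begin{proof}
The inequality $\le$ follows from (W2). Put $D'=D(\phi')$. The modules of $K(\phi)$ and $K(\phi')$ are finitely generated and free, so $D(\phi\times\phi')=D\otimes D'$, with the usual sign convention. The elements $e\otimes e'$ form a basis of the kind chosen above, and $\ell(e\otimes e')=\ell(e)+\ell(e')$.

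Fix morphisms $f\in D_0$ and $f'\in D'_0$, and let $F$ be any bounded morphism for $\phi\times\phi'$. By Lemma~\ref{homotopy}, $F-f\otimes f'$ is a boundary in $D\otimes D'$. Therefore the component $\sum a_{ee'}\,e\otimes e'$ of $F$ in $D_0\otimes D'_0$ belongs to
$$f\otimes f'+B\otimes D'_0+D_0\otimes B'$$
for some finite-dimensional subspaces $B\subset dD_1$ and $B'\subset dD'_1$. Let $\lambda$ and $\lambda'$ be given by Lemma~\ref{functional}. Then $\sum a_{ee'}\lambda(e)\lambda'(e')=1$. So some nonzero term of this sum satisfies $\nu_p(a_{ee'})+\nu_p(\lambda(e))+\nu_p(\lambda'(e'))\le0$. For this term,
\begin{align*}
w_{p,s}(F)&\ge\ell(e)+\ell(e')-s\nu_p(a_{ee'})\\
&\ge\ell(e)+s\nu_p(\lambda(e))+\ell(e')+s\nu_p(\lambda'(e'))
\ge\cd_{p,s}(\phi)+\cd_{p,s}(\phi').\qedhere
\end{align*}
\end{proof}

\section{Cohomological dimension of products and powers}

To bound the integral dimension we combine a rational morphism of small level with an integral morphism of arbitrary level.

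\begin{lem}\label{glue}
Let $K$ be an augmented $H$-complex and let $\Lambda$ be a subring of $\Q$. Suppose that $f:K\to P\otimes\Q$ and $g:K\to P\otimes\Lambda$ are morphisms with $\ell(f)\le m$ and $g-f=dh$. If $h_j$ takes values in $P_j\otimes\Lambda$ for all $j>m$, then there is a morphism $K\to P\otimes\Lambda$ of level at most $m$.
\end{lem}

\begin{proof}
Write $h=h'+h''$, where $h'$ consists of the components $h_j$ with $j\le m$. Then $f+dh'=g-dh''$. The left side is a morphism of level at most $m$, and the right side takes values in $P\otimes\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\Phi=\phi_1\times\dots\times\phi_r$, and let $P$ be the resolution for its target. The lower bound follows from Theorem~\ref{additive} and~\eqref{below}.

Let $\beta$ denote the asserted upper bound, which is finite by~\eqref{below}, and let $m=\lfloor\beta\rfloor$. Choose $0<\eta<1$ with $\beta+(2r+1)\eta<m+1$.

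Fix a prime $p$ and write $c_i(s)=\cd_{p,s}(\phi_i)$. For every $s\ge0$ and every $i$ choose a bounded rational morphism $f^i_s$ for $\phi_i$ with
$$w_{p,s}(f^i_s)<c_i(s)+\eta,$$
and put $F_s=f^1_s\otimes\dots\otimes f^r_s$. Declare $s\sim t$ if $F_s-F_t=dh$ for a bounded map $h$ whose components $h_j$ with $j>m$ are $p$-integral. This is an equivalence relation on $[0,\infty)$.

We claim that its classes are open. Fix $s$. By (W4), for all $t$ close enough to $s$ we have $w_{p,t}(f^i_s)<c_i(s)+\eta$ for every $i$. Then $c_i(t)<c_i(s)+\eta$, and so $w_{p,t}(f^i_t)<c_i(s)+2\eta$. Lemma~\ref{homotopy} gives maps $h^i$ with
$$dh^i=f^i_s-f^i_t,\qquad w_{p,t}(h^i)<2c_i(s)+1+3\eta.$$
The map
$$h=\sum_{i=1}^rf^1_t\otimes\dots\otimes f^{i-1}_t\otimes h^i\otimes f^{i+1}_s\otimes\dots\otimes f^r_s$$
satisfies $dh=F_s-F_t$. By (W1) and (W2),
$$w_{p,t}(h)<\sum_ic_i(s)+\max_ic_i(s)+1+(2r+1)\eta<m+1.$$
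By (W5), $h_j$ is $p$-integral for $j\ge m+1$. Thus $s\sim t$, which proves the claim.

Since $[0,\infty)$ is connected, $S\sim0$ for $S=1+\max_i\cd(\phi_i)$. We have $w_{p,S}(f^i_S)<S$ for all $i$, so $F_S$ is $p$-integral by (W5). On the other hand, $\ell(F_0)=w_{p,0}(F_0)<\beta+r\eta<m+1$. Lemma~\ref{glue} now yields a morphism
$$F^{(p)}:K(\Phi)\to P\otimes\Z_{(p)}$$
of level at most $m$.

For every prime $p$ choose an integer $N_p$ prime to $p$ such that $N_pF^{(p)}$ takes values in $P$. No prime divides all the $N_p$, so $1=\sum a_pN_p$ for some integers $a_p$, almost all zero. Then $\sum a_pN_pF^{(p)}$ is a morphism $K(\Phi)\to P$ of level at most $m$. By Lemma~\ref{level}, $\cd(\Phi)\le m$.
\end{proof}

\begin{cor}\label{limit}
Let $\phi$ be admissible. Then
$$\lim_{r\to\infty}\frac{\cd(\phi^r)}{r}=\delta(\phi)\qquad\text{and}\qquad\frac{\cd(\phi)-1}{2}\le\delta(\phi)\le\cd(\phi).$$
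The equality $\cd(\phi^r)=r\cd(\phi)$ holds for all $r$ if and only if $\cd(\phi)=\cd_{p,s}(\phi)$ for some $p$ and $s$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{A}, Proposition~\ref{basic}(2), and the inequality $\cd(\phi^r)\le r\cd(\phi)$.
\end{proof}

\section{Realization of chain complexes by homomorphisms}

In this section we produce homomorphisms from algebraic data. We write $\mathcal N$ for the normalized chain complex of a simplicial module, and we use the Dold--Kan correspondence and the Eilenberg--Zilber theorem~\cite{DP}. A map of simplicial modules is \emph{$n$-connected} if the mapping cone of its normalization has no homology in degrees $\le n$. Throughout, $n\ge1$ and $\Lambda$ is a commutative ring in which $n!$ is invertible. Tensor, symmetric and exterior powers of $\Lambda$-modules are taken over $\Lambda$.

The following lemma is of a standard kind (cf.~\cite{Qu}), and we include a proof.

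\begin{lem}\label{sym}
Let $L$ be a connected simplicial abelian group which is free abelian in each degree. Then the map
$$\Lambda[L]\to\bigoplus_{j=0}^n\Sym^j(L\otimes\Lambda),\qquad[x]\mapsto(1,x,x^2,\dots,x^n),$$
is $n$-connected.
\end{lem}

\begin{proof}
First let $L=BM$ be the nerve of a free abelian group $M$. The homology of $\Lambda[BM]$ is $H_*(M,\Lambda)=\bigwedge^*(M\otimes\Lambda)$, and $m_1\wedge\dots\wedge m_j$ is represented by the cycle $\sum_\pi\sgn(\pi)[m_{\pi(1)}|\dots|m_{\pi(j)}]$ \cite[V.5--6]{Bro}.

The complex $\mathcal N(BM\otimes\Lambda)$ is $M\otimes\Lambda$ placed in degree one. By the Eilenberg--Zilber theorem, the homology of $(BM\otimes\Lambda)^{\otimes j}$ is $(M\otimes\Lambda)^{\otimes j}$ placed in degree $j$. The symmetric group acts on it by signed permutations, because the shuffle map is equivariant. For $j\le n$, taking coinvariants is exact. So the homology of $\Sym^j(BM\otimes\Lambda)$ is $\bigwedge^j(M\otimes\Lambda)$ placed in degree $j$. For $x=[m_1|\dots|m_j]$, the Alexander--Whitney map takes $x^{\otimes j}$ to $m_1\otimes\dots\otimes m_j$. Thus in each degree $j\le n$ our map induces multiplication by $j!$ on $\bigwedge^j(M\otimes\Lambda)$, which is an isomorphism.

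In general, $\mathcal NL$ is a complex of free abelian groups with $H_0=0$. So it is homotopy equivalent to the suspension of $\mathcal NM$ for some simplicial abelian group $M$ that is free in each degree. By the Dold--Kan correspondence and the Eilenberg--Zilber theorem, $L$ is homotopy equivalent, as a simplicial abelian group, to the diagonal of the bisimplicial group $q\mapsto BM_q$. Functors applied degreewise preserve simplicial homotopies, and our map is natural. Hence we may replace $L$ by this diagonal. The map is $n$-connected for each $BM_q$, so the spectral sequence of a bisimplicial module shows that it is $n$-connected for the diagonal.
\end{proof}

\begin{thm}\label{realize}
Let $H$ be a finitely generated torsion-free group. Let $K$ and $A$ be augmented $H$-complexes such that $\eps:H_0(K)\to\Z$ is an isomorphism, the modules $A_i$ are finitely generated, and $A_i=0$ for $i>n$. Suppose that there are morphisms
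$$A\to A\otimes A\qquad\text{and}\qquad A\to K\otimes\Lambda,$$
where $H$ acts diagonally on $A\otimes A$. Then there are a geometrically finite group $G$, an epimorphism $\phi:G\to H$, and morphisms
$$K(\phi)\to K\qquad\text{and}\qquad A\to K(\phi)\otimes\Lambda.$$
\end{thm}

\begin{proof}
Let $L$ be the simplicial $\Z H$-module with $\mathcal NL=K$. The augmentation gives a map $\eps$ from $L$ to the constant simplicial group $\Z$. Put $L^0=\eps^{-1}(0)$ and $Y=\eps^{-1}(1)$. The simplicial group $L^0$ is free abelian in each degree, and it is connected since $\eps:H_0(K)\to\Z$ is an isomorphism. A vertex $y_0$ of $Y$, together with its degeneracies, identifies the simplicial set $Y$ with $L^0$. So $Y$ is connected.

Each $L_q$ is a free $\Z H$-module, and a nonzero element of such a module has finite stabilizer. Hence $H$ acts freely on $Y$. The inclusion $Y\subset L$ extends to a linear map $\Z[Y]\to L$, which gives a morphism
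$$C_*(Y)=\mathcal N\Z[Y]\to K.$$

Consider the equivariant map
$$\theta:\Lambda[Y]\to\Sym^n(L\otimes\Lambda),\qquad[y]\mapsto y^n.$$
It respects augmentations if the target is augmented by $\Sym^n(\eps)$. We check that it is $n$-connected, and for this we may forget the action of $H$. The splitting $L=\Z y_0\oplus L^0$ identifies the target with $\bigoplus_{j\le n}\Sym^j(L^0\otimes\Lambda)$, and the $j$-th component of $\theta[y_0+x]$ is $\binom njx^j$. The binomial coefficients are units in $\Lambda$, so Lemma~\ref{sym} applies.

Iterating $A\to A\otimes A$ and using the shuffle map, we obtain an equivariant chain map
$$A\to A^{\otimes n}\to(K\otimes\Lambda)^{\otimes n}\to\mathcal N\big((L\otimes\Lambda)^{\otimes n}\big)\to\mathcal N\Sym^n(L\otimes\Lambda)$$
which respects augmentations. The complex $A$ is free and has length at most $n$, and $\theta$ is $n$-connected. So this map lifts through $\mathcal N\theta$ up to equivariant chain homotopy. The lift is a morphism $A\to C_*(Y)\otimes\Lambda$.

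Since $A$ and $H$ are finitely generated, the image of this morphism is supported in a connected $H$-invariant subcomplex $\widehat X\subset|Y|$ with finite quotient. We now have morphisms $C_*(\widehat X)\to K$ and $A\to C_*(\widehat X)\otimes\Lambda$. It remains to apply Corollary~\ref{KT}.
\end{proof}

From now on $H=\Z^n$, and $P$ is the cellular chain complex of the universal cover of the torus $T^n$ with its product cell structure. Thus $P_j=0$ for $j>n$, the module $P_n$ is free on one generator $\omega$, and the differential of $\Z\otimes_HP$ is zero.

\begin{prop}\label{family}
Let $1\le c<n$, let $p>n$ be a prime, and let
$$0=k_0=\dots=k_c\le k_{c+1}\le\dots\le k_n$$
be integers with $k_i+k_j\le k_{i+j}$ whenever $i+j\le n$. Put $N=p^{k_n+1}$. Then there is an epimorphism $\phi:G\to\Z^n$ of a geometrically finite group with the following properties.

(1) There are a morphism $g:K(\phi)\to P$, a morphism $f:K(\phi)\to P\otimes\Z[1/p]$, and a map $h:K(\phi)\to P\otimes\Z[1/p]$ with $dh=g-f$, such that $\ell(f)\le c$ and, for all $j\le n$,
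$$\nu_p(g_j)\ge k_j,\qquad\nu_p(h_j)\ge k_j-k_n-1,\qquad\nu_p(f_j)\ge k_{c+1}-k_n-1.$$

(2) For all $j\le n$, the image of $\phi_*:H_j(G,\Z/N)\to H_j(\Z^n,\Z/N)$ contains $p^{k_j}H_j(\Z^n,\Z/N)$. In particular, $\cd(\phi)=n$.
\end{prop}

\begin{proof}
The modules $A_j=p^{k_j}P_j$ form an augmented subcomplex $A\subset P$. Since $k_i+k_j\le k_{i+j}$, any diagonal approximation $P\to P\otimes P$ restricts to a morphism $A\to A\otimes A$. Let $\bar A$ be the quotient of $A$ by its part in degrees $\le c$. Define a complex $K$ by
$$K_j=A_j\oplus\bar A_{j+1},\qquad\partial(a,b)=(\partial a,\ N\bar a-\partial b).$$
Since $c\ge1$, we have $K_0=P_0$ and $\partial K_1=\partial P_1$, so $H_0(K)=\Z$. The formula $a\mapsto(a,0)$ defines a morphism $A\to K\otimes\Z/N$. Apply Theorem~\ref{realize} with $\Lambda=\Z/N$ to obtain $\phi$.

(1) It suffices to define the three maps on $K$ and to compose them with $K(\phi)\to K$. Identify $\bar A_j$ with $A_j\subset P_j$ for $j>c$, and put
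$$g(a,b)=a,\qquad h(a,b)=N^{-1}b,\qquad f=g-dh.$$
In degrees $j>c$ we have $dh(a,b)=N^{-1}\partial b+N^{-1}(Na-\partial b)=a$, so $f_j=0$. In degree $c$ we have $f(a,b)=a-N^{-1}\partial b$, where $b\in A_{c+1}$ and $\partial b$ is taken in $P$. In degrees $j<c$ we have $f_j=g_j$. The estimates follow.

(2) The composition $A\to K(\phi)\otimes\Z/N\to P\otimes\Z/N$ is a morphism, so it is homotopic to the reduction of the inclusion $A\subset P$. Both $\Z\otimes_HA$ and $\Z\otimes_HP$ have zero differential. Passing to coinvariants and to homology gives the first assertion. Since $p^{k_n}\ne0$ in $\Z/N$, we obtain $n\le\hd(\phi)\le\cd(\phi)\le n$.
\end{proof}

\section{On the formula for the square and the sharpness of the bounds}

\begin{ex}\label{onerel}
Let $G=\langle x,y,z\mid[x,y]^2z^4\rangle$, and let $\phi:G\to H=\Z^2$ take $x,y$ to a basis and $z$ to $0$. The relator is not a proper power, so the presentation complex is aspherical~\cite{Ly}. Hence we can take $K(\phi)_0=P_0$, $K(\phi)_1=P_1\oplus\Z H\sigma$ and $K(\phi)_2=\Z H\tau$, with
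$$\partial\sigma=0,\qquad\partial\tau=2\,\partial\omega+4\sigma.$$
A morphism to $P$ is given by the identity on $P_0$ and $P_1$, together with $\sigma\mapsto0$ and $\tau\mapsto2\omega$. Thus $\phi^*$ takes the generator of $H^2(H,\Z)=\Z$ to $2\in H^2(G,\Z)=\Z/4$, and $\cd(\phi)=2$.

Let $M$ be any $(H\times H)$-module. The $4$-cocycle $\omega\otimes\omega\mapsto\mu\in M$ pulls back to $\tau\otimes\tau\mapsto4\mu$. This is the coboundary of the cochain which takes $\sigma\otimes\tau$ to $\mu$ and the other free generators to $0$. So $\cd(\phi\times\phi)\le3$, and equality holds by Lemma~\ref{plusone}.

The example also locates the gap in~\cite{DD}. In Case 2 of the proof of \cite[Theorem 5.3]{DD}, the image $A$ of $\phi^*$ satisfies $A\otimes\F_p\ne0$, and it is inferred that $\phi^*\otimes\F_p\ne0$. But the inclusion of $A$ in the cohomology of the domain may vanish modulo $p$. Here, with the coefficients $\partial P_2\cong\Z H$ used in that proof, $A$ has order $2$ and lies in $2H^2(G,\Z H)$.
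\end{ex}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) If $\alpha$ is an integer, take the identity of $\Z^\alpha$. Otherwise write $\alpha=n-1+b/a$ with integers $n\ge2$ and $0<b<a$, and let $p$ be any prime. Let $X$ be obtained from $(T^n)^{(n-1)}\vee S^{n-1}$ by attaching an $n$-cell along $p^{a-b}\gamma+p^a\iota$. Here $\gamma$ is the attaching map of the top cell of $T^n$, $\iota$ is the inclusion of the sphere, and for $n=2$ the sum means the product of loops. Consider the covering of $X$ given by the natural epimorphism $\pi_1(X)\to H=\Z^n$, which kills $\iota$ when $n=2$. Its chain complex $K$ has $K_j=P_j$ for $j<n-1$, and
$$K_{n-1}=P_{n-1}\oplus\Z H\sigma,\quad K_n=\Z H\tau,\quad\partial\sigma=0,\quad\partial\tau=p^{a-b}\partial\omega+p^a\sigma.$$
Let $\phi$ be given by Corollary~\ref{KT}. We may compute the dimensions of $\phi^r$ from $K^{\otimes r}$. Let $g:K\to P$ be the morphism which is the identity on $P_j$ for $j<n$ and has $g(\sigma)=0$ and $g(\tau)=p^{a-b}\omega$. Put $s=1/a$ and $w=w_{p,s}$.

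We first show that $\cd_{p,s}(\phi)\ge\alpha$. Every morphism $K\to P\otimes\Q$ has the form $F=g+du$. Write $u(\sigma)=\xi\omega$ with $\xi\in\Q H$. Then
$$F(\sigma)=\xi\,\partial\omega,\qquad F(\tau)=\zeta\omega\quad\text{with}\quad\eps(\zeta)=p^{a-b}+p^a\eps(\xi).$$
Here $\eps:\Q H\to\Q$ is the augmentation, and we have used that $\partial\omega$ vanishes in $\Z\otimes_HP$. Suppose that all coefficients of $\xi$ have valuation greater than $-b$. Then $\nu_p(\eps(\zeta))=a-b$, so $\nu_p(F_n)\le a-b$ and $w(F)\ge n-(a-b)/a=\alpha$. In the other case $\nu_p(F_{n-1})\le-b$, since $\partial:P_n\to P_{n-1}$ is injective modulo $p$. Then $w(F)\ge n-1+b/a=\alpha$. By Theorem~\ref{A}, $\cd(\phi^r)\ge\lceil r\alpha\rceil$.

For the opposite inequality let $h(\sigma)=p^{-b}\omega$, and let $h$ vanish on all other generators. The morphism $f=g-dh$ has $f(\tau)=0$ and $f(\sigma)=-p^{-b}\partial\omega$. Thus
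$$\ell(f)=n-1,\qquad w(f)=w(g)=\alpha,\qquad w(h)=\alpha+1.$$
The map $U=\sum_{i=1}^rf^{\otimes(i-1)}\otimes h\otimes g^{\otimes(r-i)}$ is defined over $\Z[1/p]$, and it satisfies $dU=g^{\otimes r}-f^{\otimes r}$ and $w(U)\le r\alpha+1$. Since $s>0$, (W5) shows that $U_j$ is integral for $j>\lceil r\alpha\rceil$. Also $\ell(f^{\otimes r})\le r(n-1)\le\lceil r\alpha\rceil$. Lemmas~\ref{glue} and~\ref{level} give $\cd(\phi^r)\le\lceil r\alpha\rceil$. Finally, $\delta(\phi)=\alpha$ by Corollary~\ref{limit}.

(2) Put $k=(R+1)(d+1)$. Apply Proposition~\ref{family} with $c=d$, $n=2d+1$, any prime $p>n$, and $k_j=k$ for $j>d$. The hypothesis holds because $i+j\le n$ forces $i\le d$ or $j\le d$.

For a prime $q\ne p$ the morphism $f$ is $q$-integral, so $\cd_{q,s}(\phi)\le d$ for all $s$. At the prime $p$,
$$w_{p,s}(f)\le d+s,\qquad w_{p,s}(g)\le\max\{d,\ 2d+1-ks\}.$$
Using $f$ for $s\le(d+1)/(k+1)$ and $g$ for larger $s$, we obtain
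$$\delta(\phi)\le d+\frac{d+1}{k+1}<d+\frac1{R+1}.$$
By Proposition~\ref{family}(2), the image of $\phi_*$ with coefficients $\Z/p^{k+1}$ contains $p^k[T^n]$ and the class $[T^d]$ of a coordinate subtorus. So the image of $(\phi^r)_*$ contains the nonzero class $p^k[T^n]\times[T^d]\times\dots\times[T^d]$, of degree $n+(r-1)d=(r+1)d+1$. By Theorem~\ref{A}, for $r\le R$,
$$(r+1)d+1\le\cd(\phi^r)\le(r+1)\delta(\phi)+1<(r+1)d+2.$$
This proves (2).
\end{proof}

Taking $\alpha=2-1/a$ with $a\ge2$ in part (1), we see that the equality $\cd(\phi^r)=r\cd(\phi)$ can hold for all $r<a$ and fail for all $r\ge a$.

\begin{cor}
The values of $\lim_{r\to\infty}\cd(\phi^r)/r$ on nontrivial homomorphisms between geometrically finite groups are exactly the rational numbers $\ge1$.
\end{cor}

\begin{proof}
The limit is rational by Corollary~\ref{limit} and Proposition~\ref{basic}(3). Geometrically finite groups are torsion-free, so $\cd(\phi^r)\ge r$ by Lemma~\ref{plusone}. All these values occur by Theorem~\ref{B}(1).
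\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The inequalities $n<m\le2n$ are necessary by Lemma~\ref{plusone} and the subadditivity of $\cd$.

Next we construct, for each $n\ge1$, a homomorphism $\phi_n$ as in the second assertion. Let $\phi_1$ be the identity of $\Z$. For $n\ge2$ let $\phi_n$ be given by Proposition~\ref{family} with $c=1$, any prime $p>n$, and $k_j=j-1$ for $j\ge1$. Then $\cd(\phi_n)=n$, and
$$\ell(f)\le1,\qquad\nu_p(g_j)\ge j-1,\qquad\nu_p(h_i)\ge i-1-n.$$
We have
$$g\otimes g-f\otimes f=d(h\otimes g+f\otimes h).$$
Since $P$ has length $n$, both $f\otimes f$ and $f\otimes h$ have level at most $n+1$. For $i+j\ge n+2$ the map $h_i\otimes g_j$ is integral, because it is defined over $\Z[1/p]$ and
$$\nu_p(h_i\otimes g_j)\ge(i-1-n)+(j-1)\ge0.$$
Lemmas~\ref{glue} and~\ref{level} give $\cd(\phi_n\times\phi_n)\le n+1$, and equality holds by Lemma~\ref{plusone}.

Let $\mathbf k$ be a field. If its characteristic is $p$, then $g$ induces a morphism to $P\otimes\mathbf k$ of level at most one. In any other characteristic $f$ does. So $\cd_{\mathbf k}(\phi_n)\le1$. Equality holds because an epimorphism is injective on $H^1(\,\cdot\,,\mathbf k)$.

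Finally, let $n<m\le2n$ and put $t=m-n-1$, so that $0\le t<n$. Let $\phi$ be the product of $\phi_{n-t}$ with the identity of $\Z^t$. By Lemma~\ref{plusone} and subadditivity, taking the product with the identity of $\Z$ raises the dimension by exactly one. Therefore $\cd(\phi)=n$ and $\cd(\phi\times\phi)=(n-t+1)+2t=m$.
\end{proof}

\end{document}
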